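\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Km}{Km}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}

\title[Short proofs of non-liftability]{Short proofs of non-liftability for automorphisms of K3 surfaces in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give short proofs of the non-liftability theorems of Esnault and Oguiso. Every K3 surface in characteristic $p>0$ has a projective model in characteristic $0$, of geometric generic Picard number $1$, to which only the identity lifts (Theorem~\ref{thm:kill}). For every odd $p$, an explicit automorphism of the supersingular K3 surface of Artin invariant $1$ has a Salem number of degree $22$ as its spectral radius, so that none of its non-zero powers lifts (Theorem~\ref{thm:salem}). No computer is needed: the automorphism acts as a product of reflections in $22$ linearly independent vectors. We also correct their statement on double planes (Theorem~\ref{thm:double}).
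\end{abstract}
\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$, with ring of Witt vectors $W$, and a K3 surface $X$ over $k$. By Deligne \cite{De81}, $X$ lifts to characteristic $0$. Esnault and Oguiso \cite{EO15} showed that its automorphisms can fail to follow in two ways: a well chosen lift loses all of them, and certain automorphisms of positive entropy are lost in every lift. The purpose of this article is to prove both facts by simpler means.

\medskip

The first one takes the following form (see Theorem~\ref{thm:kill}, and Section~\ref{sec:notations} for the terminology).

\begin{theorem}\label{intro1}
There is a projective model $X_R\to\Spec R$ of $X$, with $R$ finite over $W$, whose geometric generic fiber has Picard number $1$, and to which no non-trivial subgroup of $\Aut(X)$ is geometrically liftable.
\end{theorem}

This contains \cite[Thms.~1.1, 1.2, 4.1 and 5.1~1)]{EO15}, where supersingular surfaces in characteristic $2$ are excluded. There, the lift of Picard number $1$ comes either from Lieblich and Olsson \cite[App.~A]{LO15}, who use Ogus' theory of supersingular K3 surfaces, or from a study of Hodge and crystalline Chern classes. We start instead from any polarized lift and move it slightly, in the $p$-adic topology, to a point of the Hilbert scheme which is generic over $\Q$. The special fiber does not change, and the generic fiber becomes a very general complex polarized K3 surface. Much finer results on $p$-adically general members of a family are due to Maulik and Poonen \cite{MP12}; a countability argument is enough for us.

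\medskip

The case $\Pic(X)=\Z H$, $(H^2)=2$ is an exception in \cite{EO15}, but not in Theorem~\ref{intro1}. Indeed \cite[Thm.~5.1~2)]{EO15} asserts that in this case $\Aut(X)=\Z/2$ lifts to every projective model. The proof given there takes for granted that $H$ lifts to every such model, which is false for ramified $R$ (Proposition~\ref{prop:pH}). We prove in Theorem~\ref{thm:double} that $\Aut(X)=\Z/2$, and that this group lifts exactly when $H$ does.

\medskip

For the second fact, let $p$ be odd and let $X(p)$ be the supersingular K3 surface of Artin invariant $1$.

\begin{theorem}\label{intro2}
For every odd $p$ there is an explicit $f\in\Aut(X(p))$ whose entropy is the logarithm of a Salem number of degree $22$. No power $f^n$ with $n\ne0$ is geometrically liftable to characteristic $0$.
\end{theorem}

This contains both \cite[Thm.~1.3]{EO15}, on $p=3$, and \cite[Thms.~1.4 and 7.5]{EO15}, on large $p$. The formula for $f$ is \eqref{eq:f}. For $p=3$ it is not the word used in \cite[Thm.~6.4]{EO15}, and we do not recompute the characteristic polynomial or the entropy of that particular word.

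\medskip

The proof in \cite{EO15} for $p=3$ is a machine computation with matrices of Kondo and Shimada; the one for large $p$ depends on the crystalline Torelli theorem. Explicit automorphisms with a Salem number of degree $22$ were later found, again by machine, by Sch\"utt \cite{Sc16} for odd $p\equiv2\bmod3$, by Brandhorst \cite{Br17} for $p\equiv3\bmod4$, and by Shimada \cite{Sh16} for odd $p\le7919$. The closest work without computation is that of Esnault, Oguiso and Yu \cite{EOY16}, which follows Blanc and Cantat \cite{BC16}. It proves existence for $p=11$ and $p>13$, using Shioda's fibrations of Mordell--Weil rank $20$ and a Zariski density theorem of Benoist and de la Harpe. The extensions to higher Artin invariant \cite{Yu16}, \cite{Br18} take the case of $X(p)$ as input.

From these works we retain the idea of composing translations along several elliptic fibrations, and from \cite{EOY16}, \cite{Yu16} the role of the span of their fiber classes. Our observation is that a suitable translation is a product of two reflections, and that by using one divisor for sixteen fibrations we can make half of their reflections cancel. What remains is a product of reflections in the vectors of a basis. Like a Coxeter element, it has no fixed vector, and a congruence excludes all other roots of unity from its spectrum.

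\section{Notations and quoted results}\label{sec:notations}

\subsection{Models and specialization}
Let $R$ be a complete discrete valuation ring with residue field $k$ and fraction field $K$ of characteristic $0$. A \emph{model} of $X$ is a smooth proper $R$-scheme $X_R$ with special fiber $X$. Specialization embeds $\Pic(X_{\bar K})$ isometrically in the even lattice $\Pic(X)=\NS(X)$. A line bundle on $X$ \emph{lifts} if it is in the image, that is, if it extends to the model after a finite extension of $R$.

Let $\Aut^e(X_{\bar K})\subset\Aut(X_{\bar K})$ consist of the automorphisms which extend to the model after a finite extension of $R$. Restriction gives a homomorphism $\iota:\Aut^e(X_{\bar K})\to\Aut(X)$, compatible with the embedding of Picard groups. The elements and subgroups of its image are called \emph{geometrically liftable}. Recall that the Picard group and the automorphism group of a K3 surface do not change under extensions of algebraically closed fields.

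\subsection{Entropy}
The \emph{entropy} of $f\in\Aut(X)$ is the logarithm of the spectral radius of $f_*$ on $\NS(X)$. A \emph{Salem polynomial} is a monic irreducible integral polynomial with two real roots $\lambda>1$ and $\lambda^{-1}$, and with all other roots on the unit circle. Its root $\lambda$ is a \emph{Salem number}.

\subsection{Quoted results}\label{ss:quoted}
We use Deligne's theorem in the following form \cite[1.2, 1.5, 1.6, 1.8]{De81}. The universal formal deformation of $X$ has base $B=W[[t_1,\dots,t_{20}]]$. The locus over which a non-trivial line bundle extends is defined by one element of $B$, not divisible by $p$. Any ample line bundle extends to some projective model with $R$ finite over $W$.

For complex K3 surfaces we use the Lefschetz theorem on $(1,1)$-classes, the local Torelli theorem \cite[Ch.~6]{Hu16}, and the faithfulness of the action of the automorphism group on $H^2$ \cite[Ch.~15, Prop.~2.1]{Hu16}.

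\section{Products of reflections in hyperbolic lattices}

Let $\Lambda$ be an even lattice of signature $(1,r-1)$. For $u\in\Lambda_\Q$ with $(u^2)\ne0$, let $s_u(x)=x-2(x,u)u/(u^2)$ be the reflection of $\Lambda_\Q$ in $u$. The next criterion combines three classical arguments: one on Coxeter elements \cite[Lem.~3]{Ca72}, the lemma of Minkowski and Serre on congruence subgroups, and one on Salem factors \cite{Mc02}.

\begin{proposition}\label{prop:criterion}
Let $f$ be an isometry of $\Lambda$ preserving each component of $\{x\in\Lambda_\R\mid(x^2)>0\}$. Assume that
\begin{itemize}
\item[(i)] $f=s_{u_1}\cdots s_{u_r}$ for a basis $u_1,\dots,u_r$ of $\Lambda_\Q$;
\item[(ii)] $f$ acts trivially on $\Lambda/m\Lambda$ for some $m\ge3$.
\end{itemize}
Then for every $n\ne0$ the characteristic polynomial of $f^n$ is a Salem polynomial of degree $r$.
\end{proposition}

\begin{proof}
Suppose $f(x)=x$. The vector $s_{u_1}x-x=s_{u_2}\cdots s_{u_r}x-x$ lies both in $\Q u_1$ and in the span of $u_2,\dots,u_r$, so it is zero. Hence $(x,u_1)=0$ and $s_{u_2}\cdots s_{u_r}x=x$. Continuing, $x$ is orthogonal to all $u_i$, so $x=0$.

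If a root of unity $\zeta$ is an eigenvalue of $f$, then $(\zeta-1)/m$ is an algebraic integer by (ii). All its conjugates have absolute value at most $2/m<1$. Thus $\zeta=1$, which we have just excluded. So no eigenvalue of $f^n$ is a root of unity. By Kronecker's theorem, each irreducible factor of its characteristic polynomial has a root of absolute value $>1$.

The generalized eigenspaces for such roots span a totally isotropic subspace defined over $\R$, hence of dimension at most $1$. So the polynomial is irreducible and has exactly one root $\lambda$ with $|\lambda|>1$. This root is real, and it is positive because its eigenvector is isotropic and $f$ preserves each half of the cone. Finally, the spectrum of an isometry is stable under inversion, so the roots other than $\lambda^{\pm1}$ lie on the unit circle.
\end{proof}

Let $e,v\in\Lambda$ satisfy $(e^2)=(e,v)=0$, and put $c=(v^2)/2\in\Z$. The \emph{Eichler transvection}
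\begin{equation}\label{eq:T}
T(e,v):\ x\longmapsto x+(x,e)v-\bigl((x,v)+c\,(x,e)\bigr)e
\end{equation}
is an isometry of $\Lambda$. If $v\in m\Lambda$, it is trivial on $\Lambda/m\Lambda$. If $c\ne0$, substitution in the formula for a reflection gives
\begin{equation}\label{eq:refl}
T(e,v)=s_{v-ce}\,s_v=s_v\,s_{v+ce}.
\end{equation}

\section{Lifting with Picard number one}

\begin{theorem}\label{thm:one}
Let $L$ be a primitive ample class on $X$. There is a projective model $X_R$, with $R$ finite over $W$, such that $\Pic(X_{\bar K})$ is generated by one class, of square $(L^2)$.
\end{theorem}

\begin{proof}
Take any projective model $X'_R$, with $R$ finite over $W$, to which $L$ extends. Embed it in $\P^N_R$ by $nL$ for large $n$. This gives a point $y\in U(R)$, for some affine open subscheme $U$ of the Hilbert scheme of $\P^N_\Z$.

The Hilbert scheme is smooth at any K3 surface $Y\subset\P^N$ in characteristic $0$. Indeed, the Euler sequence gives $H^1(T_{\P^N}|_Y)\simeq H^2(\sO_Y)$. The map from $H^1(T_Y)$ to this group is, up to sign, the cup product with $c_1(\sO_Y(1))\ne0$, so it is onto by Serre duality. As $H^2(T_Y)=0$, the normal bundle has no $H^1$. Thus $y_K$ lies in an irreducible open subscheme $Z\subset U_\Q$ admitting an \'etale map $Z\to\mathbb A^d_\Q$.

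By the inverse function theorem over $K$, this map identifies a neighborhood of $y_K$ in $Z(K)$ with a product of balls in $K^d$. Balls in $K$ are uncountable, so there are points $y'\in Z(K)$, arbitrarily close to $y_K$, whose $d$ coordinates are algebraically independent over $\Q$. Such a point lies over the generic point $\eta$ of $Z$. If it is close enough to $y_K$, it belongs to $U(R)$ and has the same reduction as $y$. It then defines a projective model $X_R$ of $X$, and $X_{\bar K}$ is a base change of the geometric generic fiber $Y_{\bar\eta}$ of the universal family over $Z$.

We compute $\Pic(Y_{\bar\eta})$ over $\C$. Embed in $\C$ the residue field of the point of $Z$ under $y_K$. We obtain a point $0\in Z(\C)$ whose fiber $Y_0$ is a K3 surface embedded by $nL_0$, with $L_0$ primitive and $(L_0^2)=(L^2)$. Over a small ball $\Delta\subset Z(\C)$ around $0$, identify the lattices $H^2(Y_t,\Z)$. The class $L_0$ stays algebraic. As $H^1(Y_0,nL_0)=0$, all small deformations of $(Y_0,L_0)$ occur over $\Delta$. By the local Torelli theorem their periods fill an open subset of the quadric in $\P(L_0^\perp\otimes\C)$, so they span $L_0^\perp\otimes\C$. Hence each integral class outside $\Z L_0$ is algebraic only over a proper analytic subset of $\Delta$. Choose $t\in\Delta$ outside these countably many subsets, and outside the countably many proper closed $\Q$-subvarieties of $Z$. Then $t$ lies over $\eta$, and $\Pic(Y_{\bar\eta})=\Pic(Y_t)=\Z L_0$.
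\end{proof}

The next proposition is needed only for the case of degree $2$. For an earlier example of $p$-torsion in the cokernel of specialization, see \cite[\S3]{MP12}.

\begin{proposition}\label{prop:pH}
Let $H$ be ample on $X$. There is a projective model, with $R$ finite over $W$, to which $pH$ lifts and $H$ does not.
\end{proposition}

\begin{proof}
With $B$ as in \S\ref{ss:quoted}, let $\alpha\in B$ define the locus where $H$ extends. The locus where $pH$ extends contains it, so has an equation $\alpha\beta$, with $p\nmid\beta$. Extensions of line bundles are unique, since $H^1(X,\sO_X)=0$. As $h^2(X,\sO_X)=1$, the obstruction to extending $H$ from $B/(\alpha)$ to $B/(\alpha^2)$ is an element $o\in(\alpha)/(\alpha^2)$. It cuts out the locus where $H$ extends, so it generates $(\alpha)/(\alpha^2)$. The obstruction for $pH$ is $po$. Therefore $(\alpha\beta,\alpha^2)=(p\alpha,\alpha^2)$, that is,
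\[
(\beta,\alpha)=(p,\alpha).
\]
In particular $B/(\beta)$ is non-zero, and it is flat over $W$. Complete $p$ to a system of parameters of this ring, divide by the other parameters and by a minimal prime, and normalize. The result is a discrete valuation ring $R$, finite and flat over $W$, in which $\beta=0$. As $p\ne0$ in $R$, the displayed equality shows that $\alpha\ne0$ in $R$. The formal deformation over $R$ carries the ample bundle $pH$, so it is a projective model. The bundle $H$ extends over no finite extension of $R$.
\end{proof}

\section{A model without automorphisms}

\begin{theorem}\label{thm:kill}
Every K3 surface $X$ over $k$ has a projective model $X_R$, with $R$ finite over $W$, such that $X_{\bar K}$ has Picard number $1$ and $\Aut(X_{\bar K})=\{1\}$. In particular, no non-trivial subgroup of $\Aut(X)$ is geometrically liftable to $X_R$.
\end{theorem}

The following lemma is standard \cite[Ch.~15, Cor.~2.12]{Hu16}. We include a short proof.

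\begin{lemma}\label{lem:rankone}
Let $Y$ be a K3 surface over an algebraically closed field of characteristic $0$, with $\Pic(Y)=\Z L$. Then $\Aut(Y)$ has order at most $2$, and it is trivial if $(L^2)\ne2$.
\end{lemma}

\begin{proof}
We may work over $\C$. Let $\omega\ne0$ be a holomorphic $2$-form and $V=L^\perp\subset H^2(Y,\Q)$. By the Lefschetz theorem, no non-zero vector of $V$ is orthogonal to $\omega$. An automorphism $g$ fixes $L$ and acts on $V$ by an isometry. As $\dim V=21$ is odd, $g^*u=\varepsilon u$ for some $0\ne u\in V$ and $\varepsilon=\pm1$. Since $(u,\omega)\ne0$, we get $g^*\omega=\varepsilon\omega$. For any $x\in V$, the vector $g^*x-\varepsilon x$ is then orthogonal to $\omega$, hence zero. By faithfulness, $\varepsilon$ determines $g$.

Suppose $\varepsilon=-1$. By unimodularity there is $x\in H^2(Y,\Z)$ with $(x,L)=1$. Then $x+g^*x=2L/(L^2)$ is integral, so $(L^2)=2$.
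\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kill}]
If $X$ has a primitive ample class of square $\ne2$, apply Theorem~\ref{thm:one} and Lemma~\ref{lem:rankone}. Such a class exists when the Picard number is at least $2$: take $nL+M$ for large $n$, where $L$ is ample and $L,M$ are part of a basis. In the only remaining case, $\Pic(X)=\Z H$ with $H$ ample and $(H^2)=2$. For the model of Proposition~\ref{prop:pH}, the group $\Pic(X_{\bar K})$ is generated by $pH$, of square $2p^2$, and the lemma applies again.
\end{proof}

\section{A non-liftable automorphism in every odd characteristic}

In this section $p$ is odd, $E$ is a supersingular elliptic curve over $k$, $A=E\times E$, and $X=\Km(A)$. This surface is $X(p)$ \cite{Ogu79}.

\subsection{Translations}
Consider a fibration $X\to\P^1$ with fiber class $e$, whose generic fiber is a smooth curve of genus one. Call $v\in\NS(X)$ \emph{admissible} for $e$ if it is orthogonal to every component of every fiber. Then $v$ restricts to a divisor class of degree $0$ on the generic fiber. Translation by this class is a birational self-map of the minimal surface $X$, hence an automorphism $\tau(e,v)$. Clearly $\tau(e,mv)=\tau(e,v)^m$. The following formula is classical.

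\begin{lemma}\label{lem:translation}
If $\tau=\tau(e,v)$ maps each fiber component to itself, then $\tau_*=T(e,v)$.
\end{lemma}

\begin{proof}
For $x\in\NS(X)$, the class $\tau_*x-x-(x,e)v$ is trivial on the generic fiber, so it is a combination of fiber components. It is also orthogonal to all of them. By Zariski's lemma it lies in $\Q e$. Thus $\tau_*x=T(e,v)x+\mu(x)e$ for a linear form $\mu$. Taking squares gives $\mu(x)(x,e)=0$ for all $x$, so $\mu=0$.
\end{proof}

\subsection{A basis of the N\'eron--Severi group}
Give the quaternion algebra $\End(E)_\Q$ the positive definite inner product with $\langle\psi,\psi\rangle=\deg\psi$.

\begin{lemma}\label{lem:psi}
There are linearly independent $\psi_1,\psi_2,\psi_3\in\End(E)$, all orthogonal to $1$, such that $\psi_1$ is orthogonal to every automorphism of $(E,0)$ which fixes a point of order $2$.
\end{lemma}

\begin{proof}
For $p\ge5$ the group $\Aut(E,0)$ is cyclic, so it spans a subspace of dimension at most $2$, and the claim is clear. For $p=3$ the curve is $y^2=x^3-x$. Its automorphisms are $\pm\omega^j$ and $\pm\omega^ji$, where
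\[
\omega(x,y)=(x+1,y),\qquad i(x,y)=(-x,\sqrt{-1}\,y).
\]
Each $\omega^ji$ has square $-1$, hence trace $0$, so the planes $\Q(\omega)$ and $\Q(\omega)i$ are orthogonal. The elements $\pm\omega,\pm\omega^2$ fix no point of order $2$. We take $(\psi_1,\psi_2,\psi_3)=(\omega-\omega^2,\,i,\,\omega i)$.
\end{proof}

Let $\Gamma_\psi\subset A$ be the graph of $\psi$. Put $C_1=0\times E$, $C_2=E\times0$, $C_3=\Gamma_1$ and $D_\psi=\Gamma_\psi-\Gamma_{-\psi}$. From $(\Gamma_\psi,C_1)=1$, $(\Gamma_\psi,C_2)=\deg\psi$ and $(\Gamma_\psi,\Gamma_\phi)=\deg(\psi-\phi)$ we get
\begin{equation}\label{eq:D}
\begin{gathered}
(D_\psi,C_1)=(D_\psi,C_2)=0,\\
(D_\psi,\Gamma_\phi)=-4\langle\psi,\phi\rangle,\qquad (D_\psi,D_\phi)=-8\langle\psi,\phi\rangle.
\end{gathered}
\end{equation}

Let $\pi:\tilde A\to A$ be the blow-up of $A[2]$, let $q:\tilde A\to X$ be the quotient by $\pm1$, and let $N_a\subset X$, for $a\in A[2]$, be the sixteen exceptional curves. The map $D\mapsto\overline D=q_*\pi^*D$ from $\NS(A)$ to $\NS(X)$ doubles intersection numbers, and its image is orthogonal to the $N_a$. By the projection formula, if $D$ is orthogonal to an irreducible curve on $A$, then $\overline D$ is orthogonal to the image of that curve in $X$. Put
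\[
e_i=\overline{C_i},\qquad v_i=\overline{D_{\psi_i}}\qquad(i=1,2,3).
\]
We have $(e_i^2)=0$ and $(e_i,e_j)=2$ for $i\ne j$. By \eqref{eq:D}, the $v_i$ are orthogonal to the $e_j$ and have a negative definite Gram matrix. So the $22$ classes $e_i$, $v_i$, $N_a$ have a non-singular Gram matrix. As $b_2(X)=22$, they form a basis of $\NS(X)_\Q$.

\subsection{The fibrations}
The maps sending $(P,Q)\in A$ to $P$, $Q$ and $P-Q$ induce elliptic fibrations $X\to E/\{\pm1\}=\P^1$ with fiber classes $e_1,e_2,e_3$. A fiber component of the $i$-th one is a curve $N_a$ or the image of a translate of $C_i$. Hence $v_i$ is admissible for $e_i$.

We need one more kind of fibration, which appears in Oguiso's classification \cite{Og89}; see also \cite{KuS08}.

\begin{lemma}\label{lem:pencil}
Let $a,b\in A[2]$ with $a-b=(s,s)\ne0$. Then $e_{ab}=e_1+e_2-N_a-N_b$ is the fiber class of a fibration with smooth generic fiber of genus one, and $v_1$ is admissible for $e_{ab}$.
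\end{lemma}

\begin{proof}
Translations by $A[2]$ act on $X$ and fix all classes $\overline D$, so we may assume $b=0$. Write $E$ as $y^2=x\,r(x)$, with $r$ quadratic and $s=(0,0)$. Use coordinates $(x_1,y_1)$, $(x_2,y_2)$ on the two factors of $A$, and put $t=x_2/x_1$. This function defines a pencil of curves $Z_c=\{x_2=cx_1\}$, $c\in\P^1$, of class $2C_1+2C_2$. Its base points are $a$ and $b$. At either of them, $t$ is a unit times $(u_1/u_2)^{\pm2}$ for local coordinates $u_1,u_2$. So $t$ is a morphism on $\tilde A$, with fiber class
\[
\pi^*(2C_1+2C_2)-2\pi^{-1}(a)-2\pi^{-1}(b)=q^*e_{ab}.
\]
It descends to $X$. With $z=y_1y_2/x_1$, the generic fiber on $X$ is given by
\[
z^2=t\,r(x_1)\,r(tx_1).
\]
The quartic on the right has distinct roots, so this fiber is smooth of genus one.

It remains to see that $D_{\psi_1}$ is orthogonal to each component of each $Z_c$. For $c=0,\infty$ the components are translates of $C_1$ and $C_2$. If $Z_c$ is irreducible, its class is proportional to $C_1+C_2$. In both cases \eqref{eq:D} applies. Otherwise $Z_c$ is reducible and finite of degree $2$ over both factors, so its components are graphs of automorphisms $\phi$ of the curve $E$ with $x\circ\phi=cx$. Such a $\phi$ fixes the pole $0$ and the zero $s$ of $x$. Then $(D_{\psi_1},\Gamma_\phi)=0$ by \eqref{eq:D} and Lemma~\ref{lem:psi}.
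\end{proof}

These descriptions also show that all our fibers have at most seven components. A fiber of $e_i$ consists of one curve coming from $A$ and at most four exceptional curves. A fiber of $e_{ab}$ consists of at most two curves coming from $A$ and at most five exceptional curves. So for
\[
m=420=\operatorname{lcm}(1,\dots,7),
\]
the $m$-th power of any translation preserves each fiber component.

\subsection{The automorphism}
The group $A[2]$ is the union of four cosets of the diagonal. In each coset $\{a_0,a_1,a_2,a_3\}$ take the four pairs
\[
\{a_0,a_1\},\quad\{a_0,a_2\},\quad\{a_1,a_2\},\quad\{a_0,a_3\}.
\]
The corresponding four sums $N_a+N_b$ span the same $\Q$-vector space as $N_{a_0},\dots,N_{a_3}$, since the first plus the second minus the third is $2N_{a_0}$. Let $e'_1,\dots,e'_{16}$ be the classes $e_{ab}$ of the sixteen pairs, in any order. Put $w_i=mv_i$ and
\begin{equation}\label{eq:f}
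f=\tau(e_1,w_1)\,\tau(e_2,w_2)\,\tau(e_3,w_3)\ \tau(e'_1,w_1)\,\tau(e'_2,w_1)\cdots\tau(e'_{16},w_1).
\end{equation}

\begin{theorem}\label{thm:salem}
For every odd $p$ and every $n\ne0$:
\begin{itemize}
\item[(1)] the characteristic polynomial of $f^n$ on $\NS(X(p))$ is a Salem polynomial of degree $22$; in particular $f^n$ has positive entropy;
\item[(2)] $f^n$ is not geometrically liftable to any model in characteristic $0$;
\item[(3)] no automorphism of a projective K3 surface in characteristic $0$ has the same entropy as $f^n$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:translation}, each factor of \eqref{eq:f} acts as the corresponding transvection \eqref{eq:T}. So $f_*$ is trivial modulo $m$. Put $c_i=(w_i^2)/2\ne0$. By \eqref{eq:refl},
\[
T(e_i,w_i)=s_{w_i-c_ie_i}\,s_{w_i},\qquad
T(e'_j,w_1)\,T(e'_{j+1},w_1)=s_{w_1-c_1e'_j}\,s_{w_1+c_1e'_{j+1}}.
\]
Using the second formula for $j=1,3,\dots,15$, we see that $f_*$ is the product of the reflections in the $22$ vectors
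\[
w_i-c_ie_i,\quad w_i\quad(1\le i\le3),\qquad w_1+(-1)^jc_1e'_j\quad(1\le j\le16).
\]
The first six span the same space as the $e_i$ and $v_i$. Modulo this space, the last sixteen are non-zero multiples of the chosen sums $N_a+N_b$, which span the quotient. So the $22$ vectors form a basis, and Proposition~\ref{prop:criterion} gives (1).

In characteristic $0$ the Picard number of a projective K3 surface lies between $1$ and $20$. Hence the spectral radius of an automorphism has degree at most $20$, which gives (3). If $f^n$ were geometrically liftable, then $\NS(X_{\bar K})_\Q$ would be a non-zero proper $f^n$-stable subspace of $\NS(X)_\Q$. This contradicts the irreducibility in (1), and proves (2). These last two deductions are the ones made in \cite{EO15}.
\end{proof}

\section{Double planes of Picard number one}

Theorems~\ref{intro1} and \ref{intro2} are now proved. We finish with the corrected form of \cite[Thm.~5.1~2)]{EO15}. Here $p$ is arbitrary.

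\begin{theorem}\label{thm:double}
Assume $\Pic(X)=\Z H$, with $H$ ample and $(H^2)=2$. Then $\Aut(X)=\Z/2$. Let $X_R$ be a projective model.
\begin{itemize}
\item[(1)] If $H$ lifts, then $\Aut^e(X_{\bar K})=\Aut(X_{\bar K})$ and $\iota$ is an isomorphism.
\item[(2)] If $H$ does not lift, then $\Aut(X_{\bar K})=\{1\}$.
\end{itemize}
Both cases occur with $R$ finite over $W$.
\end{theorem}

\begin{proof}
Assertion (2) follows from Lemma~\ref{lem:rankone}. Both cases occur, by Deligne's theorem and Proposition~\ref{prop:pH}.

\smallskip
\emph{The involution.} As $H$ generates $\Pic(X)$, every $C\in|H|$ is integral, of arithmetic genus $2$. The dualizing sheaf of an integral Gorenstein curve of positive arithmetic genus is globally generated \cite[Thm.~1.6]{Ha86}. Since $H|_C=\omega_C$ and $H^1(X,\sO_X)=0$, the bundle $H$ is globally generated, with $h^0(H)=3$ and $h^1(H)=0$. So $X$ is a finite flat double cover of $\P^2$, and
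\[
S=\bigoplus_{n\ge0}H^0(X,nH)=k[x,y,z,w]/(w^2+aw+b)
\]
for forms $a,b$ in $x,y,z$ of degrees $3$ and $6$. If $p=2$ then $a\ne0$. Otherwise $X$ would be singular over the zeros of $db\in H^0(\Omega^1_{\P^2}(6))$, and these exist because $c_2(\Omega^1_{\P^2}(6))=21$. Thus $\sigma:w\mapsto-w-a$ is a non-trivial involution. It generates the kernel of $\Aut(X)\to\Aut(\P^2)$, so it is central.

Suppose that $H$ extends to $X_R$, after a finite extension of $R$. Its sections extend too, so $X_R$ is a finite flat double cover of $\P^2_R$, and $\sigma$ extends. By Lemma~\ref{lem:rankone} this extension generates $\Aut(X_{\bar K})$. Therefore
\begin{equation}\label{eq:sigma}
\text{if $H$ lifts, then }\ \Aut^e(X_{\bar K})=\Aut(X_{\bar K})\xrightarrow{\ \sim\ }\langle\sigma\rangle.
\end{equation}

\smallskip
\emph{There are no other automorphisms.} The group $\Aut(X)$ is finite, since it fixes $H$ and $H^0(X,T_X)=0$. On the second \'etale cohomology group every automorphism has determinant $\pm1$. The invariant part under $\sigma$ has dimension $b_2(\P^2)=1$, so $\sigma$ has determinant $-1$. Hence $\langle\sigma\rangle$ is a direct factor of $\Aut(X)$. If it is not the whole group, there is $g\notin\langle\sigma\rangle$ of prime order $\ell$. Let $g$ act on $S$ with order $\ell$, and let $\gamma$ be its action on $k[x,y,z]$. By \eqref{eq:sigma}, we reach a contradiction if we lift the equation of $X$, together with the action of $g$, to a finite extension of $W$.

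If $\ell\ne p$, choose $x,y,z,w$ to be eigenvectors. All monomials occurring in the equation then have the same eigenvalue. The Teichm\"uller lifts of the eigenvalues and of the coefficients give the required lift.

Let $\ell=p$. We first arrange that $g(w)=w$, so that $a$ and $b$ are $\gamma$-invariant. For odd $p$ it suffices to choose $w$ with $a=0$. For $p=2$ we may assume $\gamma(x,y,z)=(x+y,y,z)$. Write $g(w)=w+c$, with $c$ a cubic form. Then $\gamma c=c$ and $c(c+a)=\gamma b-b$, which is divisible by $y$. Replacing $g$ by $g\sigma$ if necessary, we get $c=yc'$ with $c'$ invariant, and we replace $w$ by $w+xc'$. There are now three possibilities for the unipotent map $\gamma$.

(i) \emph{In suitable coordinates, $\gamma(x,y,z)=(x+y,y,z)$.} The invariants are the polynomials in $y$, $z$ and $\prod_{j=0}^{p-1}\gamma^jx$. They lift to invariants of the substitution $x\mapsto\zeta_px+y$, which has order $p$ over $W[\zeta_p]$.

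(ii) \emph{There is one Jordan block, and $p=3$.} Then $\gamma$ permutes suitable coordinates cyclically. The invariants are combinations of orbit sums of monomials, and they lift to $W$.

(iii) \emph{There is one Jordan block, and $p\ge5$.} Then $\gamma$ has a unique fixed point $P$ and a unique invariant line $M$ in $\P^2$. The smooth sextic $b=0$ meets $M$ at $P$ with multiplicity $\mu\equiv6\bmod p$, since all other orbits have $p$ elements. In particular it passes through $P$. Its tangent there is invariant, hence equal to $M$. So $2\le\mu\le6$, which forces $\mu=6$. Then $b|_M$ is a square, and the preimage of $M$ is a reducible member of $|H|$. This is again a contradiction.

Thus $\Aut(X)=\langle\sigma\rangle$, and \eqref{eq:sigma} gives (1).
\end{proof}

\end{document}
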